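# On the Fundamental Limits of Cache-aided Networks with Nonlinear Cache Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** With uncoded cache placement, the coded caching scheme of Maddah-Ali and Niesen (MAN) is optimal. With coded placement, the best published converse leaves a factor of 2, and this factor persists in arbitrarily large systems. This paper removes the factor for a class of placements called *layered*. The class is defined by the joint distribution of the caches alone. Nothing is assumed about how the files are embedded in that distribution, about the delivery, or about the decoders. It contains every linear placement applied after an arbitrary nonlinear one-to-one transformation of the whole library, and every placement whose entropies form a matroid, such as a nonlinear MDS placement. For $K$ layered caches, each holding a fraction $\mu$ of a large library, the load is at least $\big(1-\frac{2+\ln t}{t}\big)\frac{1-\mu}{\mu}$, where $t=K\mu$. Hence the MAN load is asymptotically optimal in this class. The bound is proved for a Fog Radio Access Network (Fog-RAN) with downlink and sidelink communication, and it determines that network's load region up to a factor tending to one. Whether the same holds for every placement remains open.

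## I. Introduction

A cache-aided network fills its caches before the demands are known, and afterwards transmits what is missing. Maddah-Ali and Niesen [1] considered $K$ users behind one broadcast link, each storing a fraction $\mu$ of a library of $N$ files. For integer $t=K\mu$, their scheme serves all users with load $(K-t)/(t+1)$, which is below $(1-\mu)/\mu$ for every $K$. Ji, Caire and Molisch [2] obtained the load $(1-\mu)/\mu$ with device-to-device (D2D) transmissions only. Wan, Tuninetti, Ji and Caire [3] combined the two kinds of links in a Fog-RAN. They characterized its load region within a factor of 22 when the users are evenly spread over the caches.

The schemes of [1] and [2] copy bits of the files into the caches. A central question is how much can be gained by storing arbitrary functions of the library instead. For large libraries, Yu, Maddah-Ali and Avestimehr [4] proved that the gain is at most a factor of 2. When $\mu$ is small and $t$ is large, their lower bound is about $1/(2\mu)$, whereas the known schemes need about $1/\mu$.

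### A. Brief Description of the Approach

The bounds that give $1/(2\mu)$ reveal one cache after another, and each revealed cache shrinks the part of the library that remains to be delivered. The argument here conditions on one cache at a time, and has two steps.

The first step holds for every code. Take a long batch of demand vectors in which some caches keep their requests fixed and the others change theirs. Releasing one more cache from the fixed group increases the entropy of the batch. If this increase is small, the signals must be strongly correlated with that cache.

The second step bounds this correlation. For a layered placement, the library splits into nested layers. A variable that reveals one bit of layer $l$ reveals, on average, at most $\lambda_l$ bits of a cache. Comparing the two steps layer by layer gives a load close to the average of $(1-\lambda_l)/\lambda_l$, which is at least $(1-\mu)/\mu$.

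### B. Related Works

*Arbitrary placement.* The cut-set bound of [1] was improved in [4]–[6], among others. For large libraries, [4] also gives the exact tradeoff for at most five users, for $t\le1$, and for large caches. One of its proofs shifts the demands among the users and telescopes the resulting entropies. That is the closest precedent for the comparison of consecutive batches below. Han's inequality is used to average over the demanded files, as in [3].

*Restricted placement.* The MAN load is exactly optimal under uncoded placement when $N\ge K$ [7], [8]. Coded placement is strictly better in some small-memory regimes [9], [10], and it is used in [3] to exploit the files broadcast to cache-less users. Small systems have been studied by computer-aided methods [11] and, for linear codes, by linear algebra [12]. I am not aware of a published converse that is asymptotically tight at small $\mu$ for a class of placements allowing general coding across files.

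*Entropy inequalities.* The layers used here are modeled on the Harder–Narasimhan filtration [13] and on the principal partition of a matroid [14]. The passage from subgroups to arbitrary distributions is the Brascamp–Lieb inequality for finite abelian groups [15], [16], in the entropic form of [17]. Those tools are not new. The contribution is the batch inequality and its combination with them.

### C. Contributions

- **An inequality for all codes.** Lemma 1 relates consecutive batches under arbitrary conditioning. It holds for any placement, delivery and decoding.
- **Layered placements.** Theorem 1 shows that two large families of nonlinear placements are layered, and that the property survives changes of $o(N)$ files in each cache.
- **Converse.** Theorem 2 bounds the load of every scheme with a layered placement. For such schemes, the factor 2 of [4] becomes $1+O\big(\frac{\ln t}{t}\big)$.
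- **Fog-RAN load region.** Corollary 2 determines the downlink–sidelink region within the same factor.

The results fall short of the full problem in two respects. They do not cover every placement, and for a fixed $t$ they do not in general give the exact load.

### D. Paper Organization

Section II gives the model, Section III introduces layered placements, and Section IV states and discusses the converse. Section V concludes. The proofs are in the Appendices.

### E. Notation Convention

We write $[a:b]=\{a,\dots,b\}$, $[n]=[1:n]$ and $[x]^+=\max\{x,0\}$. Empty products equal one. Files have $B$ bits, and entropies are measured in files, so $\log$ denotes the logarithm to base $2^B$. The natural logarithm is $\ln$. For an index set $\mathcal S$, we write $W_{\mathcal S}=(W_n)_{n\in\mathcal S}$, and similarly $Z_{\mathcal S}$.

## II. System Model

We use the Fog-RAN of [3]. A macro base station (MBS) holds a library $W=(W_1,\dots,W_N)$ of independent, uniformly distributed files. It serves $K_{\rm mbs}$ cache-less users directly. There are $\mathsf H$ small base stations (SBSs), and SBS $h$ serves $L_h$ users.

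*Placement Phase.* SBS $h$ stores a function $Z_h$ of $W$ with $H(Z_h)\le\mu N$, where $0<\mu<1$. The placement may depend on the topology, but not on the demands.

*Delivery Phase.* Each user $u$ demands a file $d_u\in[N]$. The MBS broadcasts a function $X_0$ of $(\mathbf d,W)$. Each SBS $h$ then broadcasts to the other SBSs a function $X_h$ of $(\mathbf d,Z_h,X_0)$. For every $\mathbf d$,
$$H(X_0)\le R_{\rm mbs},\qquad \sum_{h\in[\mathsf H]}H(X_h)\le R_{\rm sbs}.$$
Put $X_{\mathbf d}=(X_0,X_1,\dots,X_{\mathsf H})$, which is a function of $W$ for each $\mathbf d$. The cache-less users decode from $X_0$. SBS $h$ decodes the files of its users from $(Z_h,X_{\mathbf d})$.

Suppose every decoding error probability is at most $p\le1/2$. By Fano's inequality, each demanded file has conditional entropy at most
$$\varepsilon:=h_2(p)+p$$
given the observation of its decoder, where $h_2$ is the binary entropy in bits.

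*Objective.* A *large-library sequence* is a sequence of schemes with $N\to\infty$ and $p\to0$, for a fixed topology and a fixed $\mu$. The file size $B$ may depend on $N$ in any way. In particular, it may be sent to infinity first for each $N$, as in the usual definition of the optimal load.

The single-link problem of [1] is the case $K_{\rm mbs}=0$, $L_h=1$, $R_{\rm sbs}=0$. The D2D problem of [2] is the case $K_{\rm mbs}=0$, $L_h=1$, $R_{\rm mbs}=0$.

## III. Layered Cache Placements

### A. Main Results and Discussion

Fix $K$ of the caches and relabel them $Z_1,\dots,Z_K$. For a function $Y$ of $W$, let
$$C(Y):=\frac1K\sum_{k\in[K]}H(Z_k\mid Y).$$

A *layering* consists of functions $A_0,\dots,A_r$ of $W$ and *slopes* $1\ge\lambda_1\ge\dots\ge\lambda_r\ge0$. Here $A_0$ is constant, each $A_{l-1}$ is a function of $A_l$, and $A_r$ determines $W$. For a layering, define
$$\Lambda(Y):=\sum_{l\in[r]}\lambda_l\,H(A_l\mid A_{l-1},Y).$$

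**Definition 1 (Layered placement).** The caches $Z_1,\dots,Z_K$ are *$\delta$-layered* if there is a layering such that
$$C(Y)\ge\Lambda(Y)-\delta N\quad\text{for every function $Y$ of $W$},\tag{1}$$
$$C(A_i)\le\Lambda(A_i)+\delta N\quad\text{for every } i\in[0:r].\tag{2}$$
In a large-library sequence, they are *layered* if they are $\delta_N$-layered with $\delta_N\to0$. The layering and the number of layers may depend on $N$.

In words, an average cache holds a fraction $\lambda_l$ of layer $l$. It also holds at least that fraction of whatever remains unknown about the layers after any side information is given. For an uncoded placement, the layers group the bits by the number of caches that store them.

The definition does not refer to the individual files, so it is unaffected by any permutation of the set of libraries.

**Theorem 1 (Families of layered placements).**

**(a) Nonlinear precoding followed by linear placement.** *Let $G$ be a finite abelian group with $\log|G|\le(1+\delta)N$. Let $U=\Pi(W)$, where $\Pi$ is any injective map into $G$. If $Z_k=\varphi_k(U)$ for group homomorphisms $\varphi_k$, then the caches are $\delta$-layered.*

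**(b) Matroidal placement.** *Let $\operatorname{rk}$ be the rank function of a loopless matroid on $[K]$, and let $c>0$. Suppose that $H(W\mid Z_{[K]})\le\delta N$ and that*
$$|H(Z_{\mathcal S})-c\operatorname{rk}(\mathcal S)|\le\delta N\quad\text{for all }\mathcal S\subseteq[K].$$
*Then the caches are $3\delta$-layered.*

**(c) Stability.** *Suppose that $Z_1,\dots,Z_K$ are $\delta$-layered. If $H(Z_k\mid Z_k')\le\delta'N$ and $H(Z_k'\mid Z_k)\le\delta'N$ for all $k$, then $Z_1',\dots,Z_K'$ are $(\delta+\delta')$-layered.*

The proof is in Appendix A.

In part (a), $\Pi$ may mix all files in any way, as a block cipher applied to the entire library would. A demanded file then need not be a linear function of $U$, and a cache need not say anything about any single file. The identity map gives all linear placements, with or without coding across files. These include the placements of [1], [3], [9] and [10].

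In part (b), no linear structure is assumed. The uniform matroid gives the nonlinear MDS placements, in which $\mu=1/s$ and any $s$ caches determine the library.

**Remark 1 (What is not covered).** Every placement has the form in part (a) if $G$ may be much larger than the set of libraries: take $\Pi(W)=(W,Z_1,\dots,Z_K)$. The restriction in (a) is therefore that the nonlinear precoder adds only $o(N)$ files of redundancy. The linear stage that follows may add any amount.

## IV. Converse Bound

### A. Main Results and Discussion

For $J\in[0:K-1]$ and $\lambda\ge0$, define
$$g_J(\lambda):=[1-\lambda]^+\sum_{j=J+1}^{K}\ \prod_{v=J+1}^{j-1}\Big[1-\frac{K\lambda}{v}\Big]^+ .$$

**Theorem 2 (Converse for layered placements).** *Consider a large-library sequence with arbitrary delivery and decoding functions. Suppose that some $K$ SBSs each serve at least $L$ users, and that their caches are layered. Then*
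$$\liminf_{N\to\infty}\,(R_{\rm mbs}+R_{\rm sbs})\ \ge\ K_{\rm mbs}+L\max_{J\in[0:K-1]}g_J(\mu).\tag{3}$$
*Moreover, if $t:=K\mu\ge1$, then*
$$\max_J g_J(\mu)\ \ge\ \Big(1-\frac{2+\ln t}{t}\Big)\frac{1-\mu}{\mu}.\tag{4}$$

The proof is in Appendices B and C.

**Corollary 1 (Asymptotic optimality of the MAN and D2D loads).** *In the single-link and D2D problems with $K$ layered caches, every large-library sequence with $t\ge1$ has limiting load at least the right side of (4). For fixed $\mu$, the best limiting load over layered placements tends to $(1-\mu)/\mu$ as $K\to\infty$.*

*Proof.* Apply Theorem 2 with $L=1$ and $K_{\rm mbs}=0$. For achievability, use [1] or [2] with $\lfloor t\rfloor$ copies of the library. These placements are layered by Theorem 1(a). ∎

**Corollary 2 (Fog-RAN load region).** *Let $\mathsf H\mu$ be an integer and let $L=\max_hL_h$. Suppose that $K$ SBSs serve exactly $L$ users each, and let $t=K\mu\ge1$. For $\theta\le1$, define*
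$$\mathcal R(\theta):=\Big\{(R_{\rm mbs},R_{\rm sbs}):\ R_{\rm mbs}\ge K_{\rm mbs},\ \ R_{\rm sbs}\ge0,\ \ R_{\rm mbs}+R_{\rm sbs}\ge K_{\rm mbs}+\theta L\,\tfrac{1-\mu}{\mu}\Big\}.$$
*Every point of $\mathcal R(1)$ is achievable with an uncoded placement that ignores the occupancy numbers. If the caches of these $K$ SBSs are layered, every limit point of the load pairs of a large-library sequence lies in $\mathcal R\big(1-\frac{2+\ln t}{t}\big)$.*

*Proof.* Let the MBS broadcast the files of the cache-less users, and run the scheme of [2] $L$ times among the SBSs. Any part of the sidelink transmissions can be sent by the MBS instead. This gives $\mathcal R(1)$.

For the converse, let the cache-less users demand distinct files. Then $R_{\rm mbs}\ge K_{\rm mbs}(1-\varepsilon)$, and the bound on the sum is Theorem 2. ∎

Thus, when many SBSs have the largest occupancy, a layered placement gains nothing to first order from knowing the topology. The downlink and the sidelink are also interchangeable to first order.

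**Remark 2 (Schemes that could beat MAN).** Theorem 2 needs only one large layered subfamily of caches. A scheme that beats $(1-\mu)/\mu$ by a constant factor for large libraries must therefore fail Definition 1 on every sufficiently large subfamily. Nonlinear delivery, nonlinear decoding and nonlinear one-to-one precoding do not suffice, even in combination.

### B. An Inequality for Arbitrary Codes

Call the $K$ SBSs of Theorem 2 *tracked*. A *block* is a vector in $[N]^L$, giving the demands of $L$ chosen users of a tracked SBS. In all demand vectors below, cache-less user $u$ demands file $u$, and all remaining users demand file 1.

Put $V:=W_{[K_{\rm mbs}]}$. Since the cache-less users decode $V$ from $X_0$,
$$H(X_{\mathbf d}\mid V)\le\bar R:=R_{\rm mbs}+R_{\rm sbs}-K_{\rm mbs}(1-\varepsilon).\tag{5}$$

Fix positive integers $n_0,\dots,n_K$, and let $\pi$ be a uniformly random ordering of $[K]$. A *batch of level $j$* is a list of $n_j$ random demand vectors, drawn as follows.

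- Each of the SBSs $\pi(1),\dots,\pi(j)$ draws one block and uses it in all $n_j$ vectors.
- Each other tracked SBS draws a new block for every vector.
- All blocks are independent and uniform.

Let $Y_j$ consist of $V$ and the $n_j$ signals $X_{\mathbf d}$ of the batch. Entropies are computed for a fixed ordering and fixed demands, and $\mathbb E$ averages over these. For a function $A$ of $W$, define
$$r_j(A):=\frac{\mathbb E\,H(Y_j\mid A)}{n_j},\qquad f_j(A):=\frac{\mathbb E\,I(Y_j;Z_{\pi(j)}\mid A)}{n_j},\qquad u(A):=\frac{1}{KN}\sum_{k\in[K]}H(W\mid Z_k,A).$$

**Lemma 1 (Batch inequality).** *For every scheme, every function $A$ of $W$ and every $j\in[K]$,*
$$r_{j-1}(A)\ \ge\ L\,u(A)+r_j(A)-f_j(A)-\eta_j,\tag{6}$$
*where*
$$\eta_j:=L\varepsilon+\frac{L^2n_{j-1}}{2N}+\frac{n_{j-1}(L+\bar R)+K_{\rm mbs}}{n_j}.$$

The proof is in Appendix B. The error $\eta_j$ is small when $n_{j-1}$ is much smaller than both $n_j$ and $N$.

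To see how (6) is used, take one layer of slope $\mu$ and a constant $A$. Then $u(A)\approx1-\mu$, and layering gives $f_j\lesssim(t/j)\,r_j$. Hence
$$r_{j-1}\gtrsim L(1-\mu)+(1-t/j)\,r_j.$$
Iterating downward from $j=K$ drives $r_j$ close to $L(1-\mu)/\mu$, while $r_j$ cannot exceed the load. With several layers, (6) is applied at every $A_i$ and the results are combined with suitable weights.

### C. Numerical Evaluations

Consider the single-link problem, fix $t>1$, and let $K\to\infty$. For $J\approx aK$,
$$\frac{g_J(t/K)}{K}\ \longrightarrow\ \int_a^1(a/x)^t\,dx=\frac{a-a^t}{t-1}.$$
The maximum over $a$ is $t^{-t/(t-1)}$. In the same limit, the bounds of [4] give $1/(2t)$ per user, and the MAN scheme achieves $1/(t+1)$ per user for integer $t$. The table shows each lower bound as a fraction of the MAN load.

| $t$ | 2 | 3 | 5 | 10 | 100 | $\to\infty$ |
|---|---|---|---|---|---|---|
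| [4], all placements | 0.750 | 0.667 | 0.600 | 0.550 | 0.505 | 1/2 |
| Theorem 2, layered placements | 0.750 | 0.770 | 0.802 | 0.852 | 0.964 | 1 |

## V. Conclusions

For layered placements and large libraries, the MAN and D2D loads are optimal up to a factor that tends to one as the aggregate cache grows. The same holds for the load region of the Fog-RAN. The class allows nonlinear coding across all files, and the converse places no restriction on delivery or decoding.

Two questions remain. The first is whether the hypothesis on the placement can be dropped. Lemma 1 holds without it, and it enters only through (9) and (10) below. The second is whether the term $\ln t$ can be removed, so as to obtain the exact MAN load for each $t$.

## Appendix A: Proof of Theorem 1

### A. Proof of Part (a)

The next lemma is the entropic Brascamp–Lieb inequality for finite abelian groups [15]–[17]. We include a short proof by the doubling method, in the style of [18] and [19].

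**Lemma 2.** *Let $\psi_1,\dots,\psi_K$ be homomorphisms defined on a finite abelian group $Q$, and let $\lambda\ge0$. Suppose that*
$$\frac1K\sum_k\log|\psi_k(S)|\ge\lambda\log|S|\quad\text{for every subgroup }S\text{ of }Q.$$
*Then $\frac1K\sum_kH(\psi_k(T))\ge\lambda H(T)$ for every random element $T$ of $Q$.*

*Proof.* The functional
$$\Psi(T)=\lambda H(T)-\frac1K\sum_kH(\psi_k(T))$$
is continuous on the compact set of distributions on $Q$. Among its maximizers, choose $T$ with the largest entropy. Let $T'$ be an independent copy, and put $\Sigma=T+T'$. Then
$$H(\Sigma)+H(T\mid\Sigma)=2H(T),$$
$$H(\psi_k(\Sigma))+H(\psi_k(T)\mid\Sigma)\le H(\psi_k(\Sigma))+H(\psi_k(T)\mid\psi_k(\Sigma))=2H(\psi_k(T)).$$
It follows that
$$\Psi(\Sigma)+\sum_s\Pr[\Sigma=s]\,\Psi(T\mid\Sigma=s)\ge2\Psi(T).$$
Each conditional term is at most $\Psi(T)$, so $\Sigma$ is also a maximizer. By the choice of $T$,
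$$I(T';\Sigma)=H(\Sigma)-H(T)\le0.$$

Thus the law of $T+x$ is the same for all $x$ in the support of $T$. The law of $T$ is then invariant under the subgroup $S$ generated by the differences of support points, and it is supported on one coset of $S$. Hence $T$ is uniform on that coset, and the hypothesis gives $\Psi(T)\le0$. ∎

**The layering.** For a subgroup $S$ of $G$, put $\gamma(S)=\frac1K\sum_k\log|\varphi_k(S)|$. For subgroups $S\subsetneq S'$, put
$$\operatorname{sl}(S,S')=\frac{\gamma(S')-\gamma(S)}{\log[S':S]}\in[0,1].$$
Start from the trivial subgroup. As long as the current subgroup $S$ is not $G$, pass to a subgroup $S'\supsetneq S$ that minimizes $\operatorname{sl}(S,S')$. Number the resulting chain as
$$G=G_0\supsetneq G_1\supsetneq\dots\supsetneq G_r=\{0\},$$
and set $\lambda_l=\operatorname{sl}(G_l,G_{l-1})$.

For $l\ge2$, the number $\operatorname{sl}(G_l,G_{l-2})$ is a weighted average of $\lambda_l$ and $\lambda_{l-1}$. It is at least $\lambda_l$ by minimality, so $\lambda_{l-1}\ge\lambda_l$.

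Let $A_l$ be the coset $U+G_l$. Since $\Pi$ is injective, this is a layering.

**Condition (1).** First let $U$ have an arbitrary distribution on $G$, and put $F_{k,l}=\varphi_k(U)+\varphi_k(G_l)$. The variable $F_{k,0}$ is constant, and $F_{k,r}$ is equivalent to $\varphi_k(U)$. Also, $F_{k,l-1}$ is a function of $F_{k,l}$ and a function of $A_{l-1}$. Therefore
$$H(\varphi_k(U))=\sum_lH(F_{k,l}\mid F_{k,l-1})\ge\sum_lH(F_{k,l}\mid A_{l-1}).$$

Given $A_{l-1}$, a translate of $A_l$ is a random element of $G_{l-1}/G_l$. The corresponding translate of $F_{k,l}$ is its image under the induced homomorphism
$$\psi_k:\ G_{l-1}/G_l\to\varphi_k(G_{l-1})/\varphi_k(G_l).$$
For any subgroup $S$ with $G_l\subseteq S\subseteq G_{l-1}$, minimality gives
$$\frac1K\sum_k\log|\psi_k(S/G_l)|=\gamma(S)-\gamma(G_l)\ge\lambda_l\log[S:G_l].$$
Lemma 2 applies, and summing over $l$ yields
$$\frac1K\sum_kH(\varphi_k(U))\ge\sum_l\lambda_lH(A_l\mid A_{l-1}).$$
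Apply this to the conditional law of $U$ given $Y=y$, and average over $y$. The result is $C(Y)\ge\Lambda(Y)$.

**Condition (2).** Given $A_i$, the variable $Z_k$ lies in a known coset of $\varphi_k(G_i)$. Hence
$$C(A_i)\le\gamma(G_i)=\sum_{l>i}\lambda_l\log[G_{l-1}:G_l].$$
The differences $\log[G_{l-1}:G_l]-H(A_l\mid A_{l-1})$ are nonnegative, and their sum is $\log|G|-N\le\delta N$. Since $\lambda_l\le1$, we get $C(A_i)\le\Lambda(A_i)+\delta N$. ∎

### B. Proof of Part (b)

We use Edmonds' description of the base polytope [20]. A nonnegative vector $x$ on the ground set of a matroid is a convex combination of indicator vectors of bases if and only if $x(\mathcal T)\le\operatorname{rk}(\mathcal T)$ for all $\mathcal T$, with equality for the whole ground set.

Start with $\mathcal S_0=\emptyset$, which is a flat because the matroid is loopless. Given a flat $\mathcal S_{l-1}\ne[K]$, choose $\mathcal S_l\supsetneq\mathcal S_{l-1}$ to maximize
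$$D_l:=\frac{|\mathcal S_l\setminus\mathcal S_{l-1}|}{\operatorname{rk}(\mathcal S_l)-\operatorname{rk}(\mathcal S_{l-1})}.$$
A maximizer is a flat, since taking the closure could only increase the ratio. The process ends with $\mathcal S_r=[K]$. The averaging argument of part (a) shows that $D_1\ge\dots\ge D_r$.

Put $\lambda_l=D_l/K$, so that $\sum_l\lambda_l\le1$. Put $A_l=Z_{\mathcal S_l}$ for $l<r$, and $A_r=W$.

**Condition (1).** Consider the matroid on $\mathcal S_l\setminus\mathcal S_{l-1}$ obtained by restricting to $\mathcal S_l$ and contracting $\mathcal S_{l-1}$. By maximality of $D_l$, the constant vector $1/D_l$ lies in its base polytope. So there is a random base $\mathcal I$ containing each element with probability $1/D_l$.

The sets $\mathcal S_{l-1}\cup\mathcal I$ and $\mathcal S_l$ have the same rank. The hypotheses then give $H(A_l\mid A_{l-1},Z_{\mathcal I})\le3\delta N$. Averaging over $\mathcal I$,
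$$H(A_l\mid A_{l-1},Y)\le\frac1{D_l}\sum_{k\in\mathcal S_l\setminus\mathcal S_{l-1}}H(Z_k\mid Y)+3\delta N.$$
Multiply by $\lambda_l$ and sum over $l$. This gives $\Lambda(Y)\le C(Y)+3\delta N$.

**Condition (2).** Every cache has entropy at most $c+\delta N$, and $A_i$ determines the caches in $\mathcal S_i$. Hence
$$C(A_i)\le\frac{K-|\mathcal S_i|}{K}\,c+\delta N.$$
On the other hand,
$$\Lambda(A_i)\ge\sum_{l>i}\lambda_l\Big(c\big(\operatorname{rk}(\mathcal S_l)-\operatorname{rk}(\mathcal S_{l-1})\big)-2\delta N\Big)\ge\frac{K-|\mathcal S_i|}{K}\,c-2\delta N.$$
Together these give (2) with slack $3\delta$. ∎

### C. Proof of Part (c)

For every $Y$, we have $|H(Z_k\mid Y)-H(Z_k'\mid Y)|\le\delta'N$. So the same layering satisfies (1) and (2) with slack $\delta+\delta'$. ∎

## Appendix B: Proof of Lemma 1

Put $n=n_{j-1}$ and $k=\pi(j)$. Consider a batch of level $j-1$, with signals $X^{(1)},\dots,X^{(n)}$. In this batch, SBS $k$ draws a new block for each signal. Let $\mathcal P$ be the set of files that occur in its $n$ blocks.

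SBS $k$ decodes all these files, so $H(W_{\mathcal P}\mid Y_{j-1},Z_k)\le nL\varepsilon$. Therefore
$$
\begin{aligned}
H(Y_{j-1}\mid A)&\ge H(Y_{j-1}\mid A,Z_k)\\
&\ge H(Y_{j-1},W_{\mathcal P}\mid A,Z_k)-nL\varepsilon\\
&\ge H(W_{\mathcal P}\mid A,Z_k)+\sum_{i\in[n]}H(X^{(i)}\mid S_i)-nL\varepsilon,
\end{aligned}\tag{7}
$$
where $S_i:=(A,Z_k,W_{\mathcal P},V,X^{(1)},\dots,X^{(i-1)})$.

**The first term of (7).** The set $\mathcal P$ is independent of $k$. Given its size $q$, it is a uniformly random $q$-subset of $[N]$. By Han's inequality [21, Theorem 17.6.1], the average of $H(W_{\mathcal P}\mid A,Z_k)$ over such subsets is at least $(q/N)H(W\mid A,Z_k)$.

Counting coinciding pairs among the $nL$ demands gives $\mathbb E|\mathcal P|\ge nL-(nL)^2/(2N)$. Since $k$ is uniform and $u(A)\le1$,
$$\mathbb E\,H(W_{\mathcal P}\mid A,Z_k)\ge nL\,u(A)-\frac{(nL)^2}{2N}.$$

**The sum in (7).** Fix $i$. Condition on the ordering $\pi$, the blocks of $\pi(1),\dots,\pi(j-1)$, all $n$ blocks of SBS $k$, and the first $i-1$ demand vectors. Under this conditioning, $S_i$ is a fixed function of $W$. The $i$-th demand vector has prescribed blocks at $\pi(1),\dots,\pi(j)$, and independent uniform blocks at the other tracked SBSs.

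Draw $n_j$ independent demand vectors from this conditional law. Let $Y'$ consist of $V$ and their signals. Since $S_i$ contains $V$, subadditivity gives
$$
\begin{aligned}
n_j\,\mathbb E\,H(X^{(i)}\mid S_i)&\ge\mathbb E\,H(Y'\mid S_i)\\
&\ge\mathbb E\,H(Y'\mid A,Z_k)-\mathbb E\,H\big(W_{\mathcal P},V,X^{(1)},\dots,X^{(i-1)}\big).
\end{aligned}\tag{8}
$$

After the conditioning is averaged out, the new demand vectors form a batch of level $j$ for the ordering $\pi$. So the first term on the right of (8) equals $n_j\big(r_j(A)-f_j(A)\big)$. By (5), the second term is at most $nL+K_{\rm mbs}+n\bar R$.

Substituting both estimates in (7) and dividing by $n$ proves (6). ∎

## Appendix C: Proof of Theorem 2

### A. Proof of (3)

If the lower limit in (3) is infinite, there is nothing to prove. Otherwise, pass to a subsequence that attains it, so that $\bar R$ is bounded. Fix $J\in[0:K-1]$ and $\sigma\in(0,1)$, and choose
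$$n_j=\lceil\sigma^{K-j}N\rceil,\qquad j\in[0:K].$$

Take a layering with slack $\delta=\delta_N$, and put
$$m_l:=\frac{H(A_l\mid A_{l-1})}{N},\qquad \rho_j^l:=\frac{\mathbb E\,I(Y_j;A_l\mid A_{l-1})}{n_j}\ge0.$$
Then $\sum_lm_l=1$. Condition (1) with a constant $Y$ gives $\sum_lm_l\lambda_l\le\mu+\delta$. Since $Y_j$ is a function of $W$, the chain rule gives
$$r_j(A_i)=\sum_{l>i}\rho_j^l.$$

**Step 1: consequences of layering.** Each $Z_k$ is a function of $W$, so $N\,u(A_i)=H(W\mid A_i)-C(A_i)$. By (2),
$$u(A_i)\ge\sum_{l>i}m_l(1-\lambda_l)-\delta.\tag{9}$$
For any function $Y$ of $W$, apply (2) to $A_i$ and (1) to the pair $(A_i,Y)$. This gives
$$\frac1K\sum_kI(Y;Z_k\mid A_i)=C(A_i)-C(A_i,Y)\le\sum_{l>i}\lambda_l\,I(Y;A_l\mid A_{l-1})+2\delta N.\tag{10}$$

**Step 2: bounding $f_j$.** Fix $i$ and $j\in[K]$. The slopes are nonincreasing, so there is an index $i'\ge i$ with $\lambda_l>j/K$ for $i<l\le i'$ and $\lambda_l\le j/K$ for $l>i'$. For every $k$,
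$$I(Y_j;Z_k\mid A_i)\le I(Y_j;A_{i'}\mid A_i)+I(Y_j;Z_k\mid A_{i'}).$$

The law of a level-$j$ batch depends on $\pi$ only through the set $\{\pi(1),\dots,\pi(j)\}$. Given this set and the batch, $\pi(j)$ is uniform on the set. Hence
$$\mathbb E\,I(Y_j;Z_{\pi(j)}\mid A_{i'})\le\frac1j\,\mathbb E\sum_{k\in[K]}I(Y_j;Z_k\mid A_{i'}).$$
Using (10) at $i'$, we obtain
$$f_j(A_i)\le\sum_{l>i}\min\Big\{1,\frac{K\lambda_l}{j}\Big\}\rho_j^l+\frac{2K\delta N}{n_j}.\tag{11}$$

**Step 3: combining the layers.** Define
$$e_j^l:=\rho_{j-1}^l-\Big[1-\frac{K\lambda_l}{j}\Big]^+\rho_j^l-L\,m_l(1-\lambda_l).$$
Lemma 1 with $A=A_i$, together with (9) and (11), gives
$$\sum_{l>i}e_j^l\ge-\eta\qquad\text{for all }i\in[0:r-1],\ j\in[K],\tag{12}$$
where $\eta:=\max_j\eta_j+L\delta+2K\delta\sigma^{-K}$.

For $j\in[J+1:K+1]$, introduce the weights
$$w_j^l:=\prod_{v=J+1}^{j-1}\Big[1-\frac{K\lambda_l}{v}\Big]^+\quad(l\in[r]),\qquad w_j^0:=0.$$
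They lie in $[0,1]$. They are nondecreasing in $l$, because the slopes are nonincreasing. Summation by parts and (12) give, for $j\in[J+1:K]$,
$$\sum_{l\in[r]}w_j^l\,e_j^l=\sum_{i=0}^{r-1}\big(w_j^{i+1}-w_j^i\big)\sum_{l>i}e_j^l\ge-\eta.$$

For fixed $l$, the sum over $j$ telescopes:
$$\sum_{j=J+1}^Kw_j^l\,e_j^l=\rho_J^l-w_{K+1}^l\,\rho_K^l-L\,m_l\,g_J(\lambda_l).$$
Sum this over $l$ and drop the nonpositive middle terms. The result is
$$r_J(A_0)=\sum_l\rho_J^l\ \ge\ L\sum_lm_l\,g_J(\lambda_l)-K\eta.\tag{13}$$

**Step 4: the limit.** A product of nonnegative, nonincreasing convex functions has the same three properties. So $g_J$ is convex and nonincreasing, and Jensen's inequality gives
$$\sum_lm_l\,g_J(\lambda_l)\ge g_J(\mu+\delta).$$
By (5), $r_J(A_0)\le\bar R+K_{\rm mbs}/n_J$. Thus (13) implies
$$R_{\rm mbs}+R_{\rm sbs}\ \ge\ K_{\rm mbs}(1-\varepsilon)-\frac{K_{\rm mbs}}{n_J}+L\,g_J(\mu+\delta)-K\eta.$$

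Let $N\to\infty$ with $\sigma$ fixed. Then $\varepsilon\to0$, $\delta\to0$ and $n_j\to\infty$. Also $n_{j-1}/n_j\to\sigma$ and $\lim n_{j-1}/N\le\sigma$ for $j\in[K]$. Hence
$$\limsup_{N\to\infty}\eta\le\sigma\Big(\frac{L^2}{2}+L+\sup\bar R\Big).$$
Letting $\sigma\to0$ and maximizing over $J$ proves (3). ∎

### B. Proof of (4)

We may assume $t>2+\ln t$, since otherwise the right side of (4) is not positive. Put
$$q=\Big\lceil\frac{\ln t}{\mu}\Big\rceil\ge1,\qquad J=K-q.$$
Since $K\ge t$,
$$J\ge K\Big(1-\frac{1+\ln t}{t}\Big)>0.$$

Let $\beta=[1-t/J]^+$. Every factor in the products defining $g_J(\mu)$ is at least $\beta$. Moreover, $1-\beta\le t/J$ and $\beta^q\le e^{-\mu q}\le1/t$. Therefore
$$\frac{g_J(\mu)}{1-\mu}\ \ge\ \frac{1-\beta^q}{1-\beta}\ \ge\ \frac Jt\Big(1-\frac1t\Big)\ \ge\ \frac1\mu\Big(1-\frac{2+\ln t}{t}\Big).\qquad∎$$

## References

[1] M. A. Maddah-Ali and U. Niesen, "Fundamental limits of caching," *IEEE Trans. Inf. Theory*, vol. 60, no. 5, 2014.

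[2] M. Ji, G. Caire, and A. F. Molisch, "Fundamental limits of caching in wireless D2D networks," *IEEE Trans. Inf. Theory*, vol. 62, no. 2, 2016.

[3] K. Wan, D. Tuninetti, M. Ji, and G. Caire, "On the fundamental limits of Fog-RAN cache-aided networks with downlink and sidelink communications," arXiv:1811.05498.

[4] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "Characterizing the rate-memory tradeoff in cache networks within a factor of 2," arXiv:1702.04563.

[5] H. Ghasemi and A. Ramamoorthy, "Improved lower bounds for coded caching," arXiv:1501.06003.

[6] C.-Y. Wang, S. Saeedi Bidokhti, and M. Wigger, "Improved converses and gap results for coded caching," arXiv:1702.04834.

[7] K. Wan, D. Tuninetti, and P. Piantanida, "On the optimality of uncoded cache placement," arXiv:1511.02256.

[8] Q. Yu, M. A. Maddah-Ali, and A. S. Avestimehr, "The exact rate-memory tradeoff for caching with uncoded prefetching," *IEEE Trans. Inf. Theory*, vol. 64, no. 2, 2018.

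[9] Z. Chen, P. Fan, and K. B. Letaief, "Fundamental limits of caching: Improved bounds for small buffer users," arXiv:1407.1935.

[10] J. Gómez-Vilardebó, "Fundamental limits of caching: Improved bounds with coded prefetching," arXiv:1612.09071.

[11] C. Tian, "Symmetry, outer bounds, and code constructions: A computer-aided investigation on the fundamental limits of caching," arXiv:1611.00024.

[12] J. Friedman and A. Tootooni, "Coordination and discoordination in linear algebra, linear information theory, and coded caching," arXiv:2204.11802.

[13] G. Harder and M. S. Narasimhan, "On the cohomology groups of moduli spaces of vector bundles on curves," *Math. Ann.*, vol. 212, 1975.

[14] S. Fujishige, "Theory of principal partitions revisited," in *Research Trends in Combinatorial Optimization*, Springer, 2009.

[15] M. Christ, "The optimal constants in Hölder–Brascamp–Lieb inequalities for discrete Abelian groups," arXiv:1307.8442.

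[16] J. Bennett and E. Jeong, "Fourier duality in the Brascamp–Lieb inequality," arXiv:2011.13762.

[17] E. A. Carlen and D. Cordero-Erausquin, "Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities," arXiv:0710.0870.

[18] Y. Geng and C. Nair, "The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages," *IEEE Trans. Inf. Theory*, vol. 60, no. 4, 2014.

[19] W. T. Gowers, B. Green, F. Manners, and T. Tao, "On a conjecture of Marton," arXiv:2311.05762.

[20] J. Edmonds, "Matroids and the greedy algorithm," *Math. Programming*, vol. 1, 1971.

[21] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
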